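# First-Order Onset of the Soliton Lattice in the Spin–Peierls Isotropic XY Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the adiabatic ground state energy of the spin-½ isotropic XY chain in a transverse field over all lattice distortions. For every sufficiently stiff lattice we prove that the dimerized phase ends in a first order transition, although the continuum theory predicts a continuous one. We find the exact asymptotics of the critical field, of the magnetization jump and of the distance between the solitons which appear. For any stiffness we give an explicit interval of fields in which the dimerized chain is a global minimizer.

---

Spin–Peierls compounds such as CuGeO₃ pass from a dimerized to an incommensurate phase in a magnetic field (see the review¹). The simplest model of this transition is the isotropic XY chain on an elastic lattice. Derzhko and Krokhmalskii² studied it numerically for sinusoidal distortions. They found that dimerization survives up to a finite field and then disappears discontinuously, and they stressed that an ansatz cannot identify the true ground state.

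For unrestricted distortions the order of the transition has been unclear. In the continuum limit solitons enter at 2/π times the gap³ and repel each other, so the transition is continuous⁴. Horovitz⁵ proposed a first order transition caused by an inverse-distance attraction due to a momentum cutoff, but later found a competing, usually stronger, repulsion. For the Heisenberg chain, numerical work⁶ gives first order for sinusoidal distortions and second order for free ones. The exactly soluble lattice models⁷ require a special elastic energy, and a recent study of doping⁸ again uses an ansatz. The rigorous results known to us for this model concern zero field: dimerization⁹, kinks and the thermal transition¹⁰.

We consider

$$H=\sum_{n=1}^{N-1}t_n\left(s^x_ns^x_{n+1}+s^y_ns^y_{n+1}\right)+\Omega\sum_{n=1}^N s^z_n,\qquad t_n=1+\delta_n,\quad\Omega\ge0, \tag{1}$$

with elastic energy $\alpha\sum\delta_n^2$. Let ${\cal E}(\Omega)$ be the total energy per site, minimized over **all** $\{\delta_n\}$, as $N\to\infty$. The magnetization is $m=-{\cal E}'(\Omega)$. At $\Omega=0$ the optimal bonds alternate⁹ between two values $a>b$. Put $\delta=(a-b)/2$ and $\Omega_c=\sup\{\Omega:{\cal E}(\Omega)={\cal E}(0)\}$.

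**Theorem.** *i) For every $\alpha>0$, $\Omega_c\ge\delta/2$.*

*As $\alpha\to\infty$, one has $\delta\sim4e^{-2-2\pi\alpha}$, and:*

*ii) $\Omega_c=(2/\pi+o(1))\,\delta$;*

*iii) for $\Omega_c<\Omega\le\Omega_c+e^{-1/\delta^2}$, every ground state is an infinite array of domain walls, and any two neighbouring walls are $(1+o(1))/(4\pi\alpha\delta^3)$ sites apart;*

*iv) the magnetization vanishes below $\Omega_c$ and jumps there to*

$$m(\Omega_c+0)=(2\pi+o(1))\,\alpha\delta^3 .$$

Ground states and walls are defined below. After proving i), we show that ground states consist of distant walls (steps A–C). We then find the lattice between two walls with exponential accuracy (D, E), and determine their distance by removing and inserting pieces of the chain (F).

Put $K=4\alpha$, $h=2\Omega$, $\Delta=a-b$, $\Lambda=a+b$ and $W(t)=K(t-1)^2/2$. Let $T$ be the tridiagonal matrix with zero diagonal and off-diagonal entries $t_n$, and let $Z(w)=\det(w+iT)$. By the Jordan–Wigner transformation, twice the total energy is

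$${\cal G}=\sum W(t_n)-\tfrac12{\rm Tr}\max(|T|,h)=\sum W(t_n)-\frac1\pi\int_0^\infty\log\frac{|Z(u+ih)|}{u^N}\,du . \tag{2}$$

The magnetic term is even, concave and 1-Lipschitz in each $t_n$, so minimizers satisfy $1\le t_n\le1+1/K$. By subadditivity, $g(h)=\lim\min{\cal G}/N$ exists and ${\cal G}\ge gN-{\rm const}$. The function $g$ is concave and $m=-g'$. We write $g_0=g(0)$ and $h_c=2\Omega_c$.

To prove i) we adapt the convexity argument of Kennedy and Lieb⁹. Let $\varphi(z)=\sqrt z$ for $z\ge4h^2$ and $\varphi(z)=h+z/4h$ otherwise. This is a concave majorant of $\max(\sqrt z,h)$. Close the chain into a ring. Averaging $T^2$ over translations can only increase ${\rm Tr}\,\varphi(T^2)$. Let $Y_\pm$ be the mean of $(t_n\pm t_{n+1})^2$. Then

$$\frac{\cal G}N\ge\frac K2\Big(\frac{Y_++Y_-}4-\sqrt{Y_+}+1\Big)-\frac1{2\pi}\int_0^\pi\varphi(Y_+\cos^2k+Y_-\sin^2k)\,dk-o(1).$$

The right side is convex and $C^1$ in $Y_\pm$. For $Y_\pm\ge4h^2$ it is the zero-field energy of a chain of period two. If $h\le\Delta/2$, it is therefore stationary, and hence minimal, at $(\Lambda^2,\Delta^2)$. This proves i).

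For the remaining statements we use $G=(w+iT)^{-1}$ and the continued fractions

$$l_{n+1}=\frac1{w+t_n^2l_n},\qquad r_n=\frac1{w+t_n^2r_{n+1}},\qquad p_n=it_nG_{n,n+1}=\frac{t_n^2l_nr_{n+1}}{1+t_n^2l_nr_{n+1}}. \tag{3}$$

They satisfy $Z=Z_{\le n}Z_{>n}(1+t_n^2l_nr_{n+1})$ and $G_{nn}=l_n(1-p_n)$. Also $\partial\log Z/\partial t_n=2p_n/t_n$, and $p_n$ is even in $w$.

The *cost* of replacing a finite block of bonds by another block, of any length, is the change of ${\cal G}-gN$. By eigenvalue interlacing, the change of the integrand in (2) is bounded by a multiple of $\log(1+{\rm const}/u^2)$. Thus the cost has a limit as the ends of the chain recede, and it is continuous in the product topology.

As in Aubry–Mather theory¹¹, a *ground state* is a sequence in $[1,1+1/K]^{\mathbb Z}$ for which no replacement has negative cost. If finite chains with bonds in this range have ${\cal G}=gN+o(N)$, every limit of their translation averages is supported on ground states. Otherwise a fixed gain could be made in a positive density of disjoint windows, contradicting ${\cal G}\ge gN-{\rm const}$.

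Let $\tau_n\in\{a,b\}$ be a dimerized sequence, with $s_n=-1$ on its strong bonds and $s_n=1$ on its weak bonds. Put $\mu=b/a=e^{-\vartheta}$ and

$$D=\sqrt{(w^2+\Delta^2)(w^2+\Lambda^2)},\quad\lambda=\frac{w^2+a^2+b^2+D}2,\quad\zeta=\frac{ab}\lambda,\quad\beta=\frac{w^2}D,\quad I=\frac1\pi\int_{\mathbb R}\frac{dw}D .$$

Since $(\lambda-a^2)(\lambda-b^2)=w^2\lambda$, equations (3) give

$$l^0_n=r^0_{n+1}=\frac w{\lambda-\tau_n^2},\qquad p_n^0=\frac{\tau_n^2-ab\zeta}D,\qquad p^0_n(1-p_n^0)=\frac{\tau_n^2w^2}{D^2}.$$

Equilibrium means that the quadratic polynomial $Kt(t-1)-\pi^{-1}\int_{\mathbb R}(t^2-ab\zeta)\,dw/D$ vanishes at $t=a$ and $t=b$. Consequently

$$W(t)=\frac I2t^2-\frac{Kab}\Lambda\log t+W_1(t),\qquad W_1'(t)=\frac{K(t-a)(t-b)}{\Lambda t}. \tag{4}$$

From now on $K\to\infty$, and $C,c$ are positive constants independent of $K$. The standard expansions of the elliptic integrals give

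$$K(\Lambda-1)=\Lambda I=\frac2\pi\log\frac{4\Lambda}\Delta+o(1),\qquad K(\tau_n-1)=\frac2\pi+O(K\Delta). \tag{5}$$

These yield the stated asymptotics of $\delta$, and $\vartheta\sim\Delta$.

**A.** *One has $h_c\le2\Delta/\pi+O(K\Delta^2)$.*

We compare three long chains. The first is $a,b,\dots,b,a$, and has no spectrum in $(-\Delta,\Delta)$.

The second has an extra bond $b$ at one end. At $h=0$, appending the next bond $\tau$ adds the energy $e_\tau=W(\tau)-\pi^{-1}\int_0^\infty\log[(\lambda-\tau^2)/w^2]\,dw$, and $e_a+e_b=2g_0$. The derivative of $\log[(\lambda-b^2)/(\lambda-a^2)]$ is $-2\Lambda\Delta/(wD)$. Integration by parts then gives $e_b-g_0=K\Lambda\Delta/4$.

The third chain has the length of the second and is the reflectionless kink of the Volterra lattice:

$$t_{2j-1}^2=ab\,\frac{\cosh\vartheta(j-1)}{\cosh\vartheta j},\qquad t_{2j}^2=ab\,\frac{\cosh\vartheta(j+1)}{\cosh\vartheta j},\qquad|j|\le j_0 .$$

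On the even sites, $T^2$ is the same Toeplitz matrix for the last two chains. They are therefore isospectral, with one zero mode. As $j_0\to\infty$, $\sum\log t_n$ is larger by $\vartheta$ for the third. By (4), its energy is lower by $K\Delta/2+O(K\Delta^2)$.

The first and third chains have the same ends in this limit. For $h\le\min(h_c,\Delta)$ the dimerized sequence is a ground state, so the cost of the kink satisfies

$$K\Delta(\Lambda-2)/4-h/2+O(K\Delta^2)\ge0 .$$

Now (5) proves A.

In steps B–F we consider an arbitrary sequence of ground states with $K\to\infty$ and $0<h-h_c\le e^{-1/\Delta^2}$. Thus $\Delta/2\le h\le0.7\Delta$ and $0<g_0-g\le e^{-1/\Delta^2}$.

**B.** *All bonds satisfy $|t_n-a|\le C\Delta$.*

Let primes refer to the dimerized chain with $a'=\sup t_n$ and $b'=\inf t_n$. For real $w>0$, monotonicity of (3) gives $p'_b\le p_n\le p'_a$. It also gives $G_{nn}\le C$ for $w\ge\Delta'$. Taking $w=\Delta+\Delta'$, we see that the spectral weight of $[-h,h]$ at any site is at most $2wG_{nn}\le Cw$. Variation of one bond then yields

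$$Kt_n(t_n-1)=\frac1\pi\int_{\mathbb R}p_n\,dw+O(\Delta+\Delta').$$

Let $t_n$ approach $a'$ and $b'$, and subtract. If $\Delta'\ge\Delta$, we obtain $K\le\Lambda'I'+C\le(2/\pi)\log(1/\Delta')+C$. By (5), $\Delta'\le C\Delta$. The displayed equation now gives $K(t_n-1)=2/\pi+O(K\Delta)$, which proves B.

We need two tools for sequences that satisfy the bound in B.

The first is a change of variables adapted to $\tau$. Put $f_n=s_n(t_n-\tau_n)$ and

$$[\chi]=\frac{s_n\tau_n\beta}2\,\frac{\chi-1}{1+p_n^0(\chi-1)},\qquad L_n=[l_n/l_n^0],\quad R_n=[r_{n+1}/l_n^0],\quad X_n=[t_n^2/\tau_n^2].$$

Substitution gives $[\chi\chi']=[\chi]\oplus[\chi']$, where

$$L\oplus R=\frac{L+R+2(\Lambda\Delta+s_nw^2)LR/(\tau_nw^2)}{1+4LR/w^2}.$$

It also gives

$$\frac{1+p_n^0(\chi\chi'-1)}{(1+p_n^0(\chi-1))(1+p_n^0(\chi'-1))}=1+\frac{4[\chi][\chi']}{w^2}. \tag{6}$$

Equations (3) become

$$L_{n+1}=\zeta(L_n\oplus X_n),\quad R_{n-1}=\zeta(R_n\oplus X_n),\quad p_n-p_n^0=\frac{2s_n\tau_n}D\,(L_n\oplus X_n\oplus R_n). \tag{7}$$

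Let ${\cal D}=\{|w|\ge\Delta/10,\ |{\rm Im}\,w|\le0.8\Delta\}$ and $w_*=\min(|w|,1)$. In ${\cal D}$ we have $|D|\asymp|w|(1+|w|)$ and $|\beta|\asymp1-|\zeta|\asymp w_*$. If $L,R=O(\Delta)$ and $|4LR/w^2|\le1/2$, then

$$\begin{aligned}|L\oplus R-L-R|&\le C|LR|\,(1+\Delta/|w|^2),\\ |L\oplus X_n-L-\beta f_n|&\le C|f_n|\,(w_*|f_n|+w_*|L|+\Delta|L|/|w|).\end{aligned} \tag{8}$$

For $|w|\ge M\Delta$, with a large constant $M$, the recursions (7) therefore preserve a disc of radius $C\Delta$. Hence $|L_n|,|R_n|\le C\Delta$ in that part of ${\cal D}$.

The second tool is the scaling limit. Put $x=\vartheta n/2$, $\omega=w/\Delta$ and $\kappa=\sqrt{1+\omega^2}$. Lengths are measured in $x$ from now on. A *limit* is a subsequential weak-* limit $\phi(x)$ of $(t_{2j}-t_{2j+1})/\Delta$, after arbitrary translations.

For $\omega>0$ and odd $n$, two steps of (3) show that $l_n,r_{n+1}$ converge locally uniformly to the bounded positive solutions of

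$$l'=\omega(1-l^2)-2\phi l,\qquad -r'=\omega(1-r^2)-2\phi r .$$

Put $(S_1,S_2,S_3)=(1-lr,\ l+r,\ l-r)/(1+lr)$. Then $p_{2j}-p_{2j+1}\to S_1$, $G_{nn}+G_{n+1,n+1}\to S_2$, and

$$S_1'=2\omega S_3,\qquad S_2'=-2\phi S_3,\qquad S_1^2+S_2^2-S_3^2=1. \tag{9}$$

The limit of $T/\Delta$ is the Dirac operator with off-diagonal entries $\phi\pm d/dx$, in the following sense. A spectral point $E=O(\Delta)$ has, by a partition of unity, an approximate eigenvector of length $\ell$ with error $C\Delta/\ell$. After removal of alternating signs, its sublattice components are bounded in $H^1$. They converge to an approximate eigenvector of a limiting Dirac operator. Conversely, lattice solutions converge locally uniformly to Dirac solutions and can be cut off.

**C.** *Every limit of ground states is $\pm1$ or $\pm\tanh(x-x_0)$. If a tanh occurs, then $h/\Delta\to2/\pi$ along that subsequence.*

We first derive a sum rule of the type used in spectral theory¹². It rests on the fact⁷ that the energy without $W_1$ depends only on the band structure.

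Take a sequence of period $N$ that satisfies B. Denote its density of states by ${\cal N}$ and its means by bars. By the Thouless formula¹³, $\gamma(E)=\int\log|E-E'|\,d{\cal N}(E')-\overline{\log t}\ge0$. Define

$${\cal A}_w=-\frac12\int\log\frac{w^2+E^2}\lambda\,d{\cal N}+\frac{\overline{t^2}-\overline{\tau^2}-2ab\zeta\,(\overline{\log t}-\overline{\log\tau})}D .$$

Let $\xi(E)\ge0$ equal ${\cal N}[-E,E]$ for $0<E<\Delta$, equal $2\gamma(E)/\pi$ for $\Delta<E<\Lambda$, and equal $1-{\cal N}[-E,E]$ for $E>\Lambda$.

The function $D{\cal A}_w$ is analytic in $w^2$ off the negative axis and vanishes at infinity. Its imaginary part at $w^2=-E^2+i0$ is $-\frac\pi2|D(iE)|\xi(E)$. Cauchy's formula gives

$${\cal A}_w=\int_0^\infty\xi\,k_w\,dE,\qquad k_w(E)=\frac{E\,|D(iE)|}{D(w)(w^2+E^2)} .$$

Put $k=\pi^{-1}\int_{\mathbb R}k_w\,dw$, so that $k\ge2wk_w/\pi$ for $w>0$. For $E<\Delta$ we have $|D(iE)|/D(w)\le1/\kappa$, whence $1-k\ge cE/\Delta$. Also $k\to(2/\pi)\arccos(E/\Delta)$, so $h_0:=\int_0^\Delta k\,dE\sim2\Delta/\pi$. By (2) and (4), the energy per site $\overline{\cal G}$ satisfies

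$$\overline{\cal G}-g_0={\cal F}+\frac12\int_h^{h_0}\xi\,dE+O(K\Delta^3),\qquad{\cal F}=\frac12\int_0^\infty\xi\,(k-1_{E<h_0})\,dE. \tag{10}$$

A level $\pm E$ in the gap contributes $\int_0^E(1-k)\ge cE^2/\Delta$ to $2{\cal F}$ if $E\le h_0$. Otherwise it contributes $\int_E^\Delta k$. Thus ${\cal F}\ge0$.

Fix $\omega>\omega'>0$. Put $\Phi_w=\int_0^\Delta k_w\,dE$ and ${\cal B}={\cal A}_w/\Phi_w-{\cal A}_{w'}/\Phi_{w'}$. The weight $k_w/\Phi_w-k_{w'}/\Phi_{w'}$ changes sign once, from minus to plus, and has zero integral over $[0,\Delta]$. It is $O(k/\Delta)$ everywhere and $O(E/\Delta^2)$ in the gap. Comparing contributions, we obtain

$$0\le\Delta{\cal B}\le C{\cal F}. \tag{11}$$

Now choose $n_1<n_2$ in a ground state such that the limits centred at these points coincide. Let $N=n_2-n_1$, with $\vartheta N\to\infty$ sufficiently slowly. Repeat the block between these points periodically.

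Deleting the block has nonnegative cost in the ground state, and cost $-N(\overline{\cal G}-g)$ in the periodic sequence. Let $l$ and $\tilde l$ be the values of $l_{n_1}$ in these two sequences, and let $\varrho_i=t_{n_i}^2r_{n_i+1}$ in the ground state. Since $(1,\tilde l)$ is an eigenvector of the block's transfer matrix, the two costs differ by

$$\frac1\pi\int_0^\infty\log\left|\frac{(1+l\varrho_1)(1+\tilde l\varrho_2)}{(1+l\varrho_2)(1+\tilde l\varrho_1)}\right|_{w=u+ih}du=o(\Delta).$$

Indeed, the integrand tends to zero at fixed $u/\Delta$ by Vitali's theorem. It is $O(\Delta^2/u^2)$ for $u\ge M\Delta$ by (6). For smaller $u$ it is $O(1+|\log(u/\Delta)|)$, by Harnack's inequality for $1/l+\varrho_i$ and $1/\tilde l+\varrho_i$.

Hence $N(\overline{\cal G}-g_0)\le o(\Delta)$. Step A and the bound $\xi(h)\le C\Delta$ then give $N{\cal F}=o(\Delta)$, and so $N{\cal B}=o(1)$.

As a function of the $N$ bonds, ${\cal A}_w$ has the bounded derivatives

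$$t_n\,\partial_n(N{\cal A}_w)=2(t_n^2-ab\zeta)/D-2p_n .$$

The Hessian of $N{\cal A}_w$ has norm at most $C/\Delta$, because $\sum_j|G_{nj}|^2=G_{nn}/w$. A gradient step of size $c\Delta$ and the inequality ${\cal B}\ge0$ give $\Delta\sum_n|\partial_n(N{\cal B})|^2=o(1)$.

Consider a limit centred between $n_1$ and $n_2$, at diverging distance from both. For it, $(S_1-\phi/\kappa)/\lim\Phi_w$ is independent of $\omega$. As $\omega\to0$ the numerator stays bounded and the denominator diverges. Therefore $S_1=\phi/\kappa$.

By (9), $\phi$ is smooth and $2\omega\kappa S_2=2\omega^2+c_0(\omega)-\phi^2$ for some $c_0$. Moreover,

$$\phi'^2=(c_0-\phi^2)^2+4\omega^2(c_0-1).$$

If $\phi$ is not constant, this forces $c_0=1$, so $\phi$ is a tanh. If $\phi$ is constant, then $S_1=\phi/\sqrt{\omega^2+\phi^2}$, so $\phi=0$ or $\pm1$. The value $0$ would give one state per period near $\Delta/2$, contradicting $N{\cal F}=o(\Delta)$. A tanh gives one state per period near zero, and then (10) implies $h\ge h_0-o(\Delta)$.

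Finally, let $\phi$ be any limit. By compactness it has widely separated, asymptotically equal translates towards $+\infty$. The preceding argument, with a diagonal choice of $K$, shows that some translates towards $+\infty$ converge to $\pm1$. The same holds towards $-\infty$. Apply the argument once more, with $n_1$ and $n_2$ at such points on opposite sides of the origin. We take $N$ odd if the two signs differ. This proves C.

We can now define the *walls* by choosing one sign change of $p_{2j}(\Delta)-p_{2j+1}(\Delta)$ from each cluster of such changes. By C their separations diverge uniformly. Limits centred at walls are $\pm\tanh x$, and limits centred far from them are $\pm1$. In each *domain* between walls we use the corresponding $\tau$. Let $y_n$ be the distance from $n$ to the nearest wall.

The Dirac operator with $\phi=\tanh x$ has in $(-1,1)$ only a simple zero eigenvalue. In $[-0.9,0.9]$ this remains true after a uniformly small change of $\phi$, by the symmetry of the spectrum. Thus $T$ eventually has no spectrum in $\Delta/20\le|E|\le0.9\Delta$. The same holds if the bonds on one side of a point with large $y_n$ are replaced by $\tau$.

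By (7), $L_n$ and $R_n$ are expressed through resolvent entries of these modified chains. The resolvent identity about $w=\Delta$ bounds those entries. So $L_n/\Delta$ and $R_n/\Delta$ are bounded in ${\cal D}$ and converge locally uniformly in $\omega$. For $\phi=\tanh x$ one has $l=(\kappa-\phi)/\omega$ and $r=\omega/(\kappa+\phi)$. To the right of a wall this gives

$$\frac{L_n}\Delta\to\frac{(\kappa+1)u}{2(\kappa+u)},\qquad\frac{R_n}\Delta\to\frac{(\kappa-1)u}{2(\kappa-u)},\qquad u=\frac1{1+e^{2x}} . \tag{12}$$

For any $\theta>0$ there is therefore an $\ell_0$ such that, for large $K$,

$$|L_n|,|R_n|\le\min(C\Delta,\theta|w|)\qquad(w\in{\cal D},\ y_n\ge\ell_0). \tag{13}$$

Let $\Gamma$ be the real axis with $[-\Delta/10,\Delta/10]$ replaced by the upper semicircle. Put

$$\langle U,V\rangle=\langle UV\rangle=\frac2\pi\int_\Gamma\frac{UV}{w^2}\,dw .$$

The contour $\mathbb R+ih$ in the equilibrium condition can be moved to $\Gamma$, giving $Kt_n(t_n-1)=\pi^{-1}\int_\Gamma p_n\,dw$. By (7), this reads

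$$d_nf_n+s_nKf_n^2/\tau_n=\langle\beta,L_n\oplus X_n\oplus R_n\rangle,\qquad d_n=K(2-1/\tau_n)=d_++s_nd_- . \tag{14}$$

Here $d_-=-K\Delta/(2ab)$ and $2I-d_+=K\Delta^2/(2ab\Lambda)$.

After linearization, the right side of (14) is the convolution of $f$ with the positive kernel $\langle\beta^2\zeta^{|j|}\rangle$. Its symbol is

$$J(\nu)=\sum_j\langle\beta^2\zeta^{|j|}\rangle\nu^j=\frac2\pi\int_{\mathbb R}\frac{w^2\,dw}{D\,[w^2+ab(\mu+\mu^{-1}-\nu-\nu^{-1})]} .$$

In particular,

$$J(\mu)=2I,\qquad J(-\mu)=O(1),\qquad 2I-J(\mu^q)\ge c\sqrt{1-q}\quad(0\le q<1). \tag{15}$$

**D.** *Let $q=0.99$ and $\psi_n=e^{-2qy_n}$. For $y_n\ge\ell_0$ and $w\in\Gamma$, one has $|f_n|+|L_n|+|R_n|\le C\Delta\psi_n$.*

Take an interval $[n_0,n_1]$ on which (13) holds. Put $\psi'_n=\mu^{q(n-n_0)}+\mu^{q(n_1-n)}$ and $F=\max|f_n|/\psi'_n$. On $\Gamma$ we have $|\zeta|\mu^{-q}\le1-cw_*$. Summing (7) with the help of (8) gives $|L_n|+|R_n|\le C(F+\Delta)\psi_n'$.

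If the maximum is attained within $1/\Delta$ bonds of an end, B gives $F\le C\Delta$. Otherwise we use (14) at the maximum and divide by $\psi'_n$:

- The linear terms contribute at most $J(\mu^q)F$.
- The boundary values contribute at most $C\Delta\int_\Gamma e^{-cw_*/\Delta}|dw/D|\le C\Delta$.
- By (8) and (13), the nonlinear terms contribute at most $C(F+\Delta)\int_\Gamma\Delta(1+\theta/w_*)|dw/D|\le C(F+\Delta)(K\Delta+\theta)$.

Since $d_n-J(\mu^q)\ge c$, a small $\theta$ gives $F\le C\Delta$. This proves D.

It follows that every domain is finite. Otherwise translates of the ground state would converge to $\tau$. But $\tau$ is not a ground state, since deleting one cell costs $-2(g_0-g)<0$. So walls exist, and C proves **ii)**.

We next construct approximate solutions of the linearized equations. Put $\chi_n=1-s_nd_-/(d_+-J(-\mu))$ and

$$P_n=\beta\sum_{j\ge1}(\zeta/\mu)^j\chi_{n+j},\qquad Q_n=\beta\sum_{j\ge1}(\zeta\mu)^j\chi_{n+j},$$

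continued analytically from real $w\ne0$. Up to $O(\Delta|\beta|)$ these equal

$$P=\frac{\beta\zeta}{\mu-\zeta}\to\frac{\kappa+1}{2\kappa},\qquad Q=\frac{\beta\zeta\mu}{1-\zeta\mu}\to\frac{\kappa-1}{2\kappa}.$$

At $w=0$ one has $P_n=1$ and $Q_n=0$. The triples $(f,L,R)=\mu^n(\chi_n,P_n,Q_n)$ and $\mu^{-n}(\chi_n,Q_n,P_n)$ solve the linearized recursions (7) exactly. They leave a small residual in (14):

$$d_n\chi_n-\langle\beta,P_n+Q_n+\beta\chi_n\rangle=-\eta,\qquad\eta=2I-d_++\frac{d_-^2}{d_+-J(-\mu)}\sim\frac{K\Delta^2}2 . \tag{16}$$

The number $\eta$ vanishes in the continuum theory. Its positive sign will make distant walls attract each other.

For even $U$, analytic in $|w|\le\Delta/10$ with $U(0)=0$, the integral $\|U\|^2=\langle U,U\rangle$ may be taken over $\mathbb R$ and defines a norm. By the Schwarz lemma, $\|U\|\le C\Delta^{-1/2}\sup_\Gamma|U|$.

**E.** *Let all wall separations be at least $\rho_0$, where $\rho_0\to\infty$, and let $\rho_0\le\rho\le\min(7\rho_0,4/\eta)$. Suppose there is a wall at $x=0$, and the next one is either (I) at $x=\rho$ or (II) beyond $4\rho$. Then, for a set of strong bonds $n$ which becomes dense in $|x-\rho/2|\le1$,*

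$$L_n=AP+BQ+U,\qquad\hat R_n:=R_n\oplus X_n=AQ+BP+V,$$

*up to $O(\Delta e^{-1.1\rho})$ on $\Gamma$. Here $A\sim\Delta e^{-2x}$. In case (I), $B\sim\Delta e^{-2(\rho-x)}$, and in case (II), $B=o(\Delta e^{-\rho})$. Moreover, $\|U\|,\|V\|=o(\Delta^{1/2}e^{-\rho})$ and*

$$\langle U,P\rangle=\eta\rho A/\Delta+o(e^{-\rho}),\qquad\langle V,P\rangle=\eta\rho B/\Delta+o(e^{-\rho}). \tag{17}$$

In this proof $y_n=\min(x,\rho-x)$ and $\epsilon_n=e^{-2.2y_n}$. We work on $\ell\le x\le\rho-\ell$, with $\ell\to\infty$ sufficiently slowly.

*Removing the other walls.* Replace the bonds outside $[-\rho_0/2,\rho+\rho_0/2]$ by the dimerized patterns at the two cuts. This changes $L$ at the left cut by at most $C\Delta$.

Along $j$ bonds of a domain, the change is multiplied by at most $C|\zeta|^j$, because $\partial_L(L\oplus X_n)=1+O(|f_n|)$ and $\sum|f_n|\le C$. Crossing the wall costs a bounded factor. Indeed, for real $w$ the recursion (3) does not increase differences of $\log l$. On the semicircle, the transfer matrix over $O(1/\Delta)$ bonds is bounded, as is its inverse.

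Since $\rho_0\ge2y_n/7$, the changes of $L_n$ and $R_n$ are $O(\Delta\epsilon_ne^{-cw_*/\Delta})$. By (8) and D, the modified functions satisfy the linearized recursions up to $O(\Delta^2\epsilon_n|\zeta|)$. They satisfy the linearized equation (14) up to $O(\Delta\epsilon_n)$.

The modified functions are analytic in $|w|\le\Delta/10$. To see this, note that the chain defining each of them has at most one wall. A nonzero eigenvalue $o(\Delta)$ would give approximate zero modes on both sublattices. But one of the operators $\phi\pm d/dx$ is uniformly bounded below for all limits of that chain. An exact zero mode lives on one sublattice and gives no pole in $p_n$.

For the modified functions put $A_n=L_n|_{w=0}$ and $B_n=R_n|_{w=0}$. Then $A_{n+1}=\mu A_n+O(\Delta^2\epsilon_n)$, and likewise for $B_n$ in the opposite direction. Together with (12), or with D at the right end in case (II), this gives the stated $A$ and $B$. It also gives $|A_n|+|B_n|\le C\Delta e^{-2y_n}$.

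Define the remainders

$$v_n=f_n-(A_n+B_n)\chi_n,\quad U_n=L_n-A_nP_n-B_nQ_n,\quad V_n=R_n-A_nQ_n-B_nP_n,$$

and put $\hat U=U+\beta v$ and $\hat V=V+\beta v$. The functions $U_n,V_n$ vanish at $w=0$, and

$$\begin{gathered}U_{n+1}=\zeta(\hat U_n+O(\Delta^2\epsilon_n)),\qquad V_{n-1}=\zeta(\hat V_n+O(\Delta^2\epsilon_n)),\\ e_n:=d_nv_n-\langle\beta,U_n+V_n+\beta v_n\rangle=\eta(A_n+B_n)+O(\Delta\epsilon_n).\end{gathered} \tag{18}$$

*The norms.* We use an exponentially weighted energy estimate. Let $\nu=\mu^{1-1/\rho}$. Take the weights $\sigma_n=\nu^{-2n}$ up to a site at $x\approx\rho/2+1$, and continue them symmetrically about that site. Thus $\sigma_n\asymp e^{4y_n}$. Choose the endpoints so that both parts consist of whole (weak, strong) pairs.

On the left part put $z=\zeta/\nu$ and $z'=\zeta\nu$. On the right part interchange them. Both lie in $(0,1)$ for real $w$. Define

$$\Theta_n^-=\sigma_n\langle U_n^2/z-z'\hat V_n^2\rangle,\qquad\Theta_n^+=\sigma_n\langle z\hat U_n^2-V_n^2/z'\rangle,$$

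$${\cal Q}_n=\Big\langle\frac{1+z}{z(1-z)}(U_n-z\hat U_n)^2+\frac{1+z'}{z'(1-z')}(V_n-z'\hat V_n)^2\Big\rangle\ge0 .$$

Expanding the squares gives the identity

$$\Theta_n^--\Theta_n^+=\sigma_n\big[{\cal Q}_n+2(d_n-J(\nu))v_n^2-2v_ne_n\big]. \tag{19}$$

By (18), $\Theta^-_{n+1}-\Theta_n^+=O(\sigma_n\Delta^2\psi_n\epsilon_n)$. These errors sum to $o(\Delta)$, since $1.98+2.2>4$. The term $O(\Delta\epsilon_n)$ in $e_n$ obeys the same bound. At both ends $\Theta=o(\Delta)$, by (12), D and dominated convergence.

By (15), $d_+-J(\nu)\ge c\rho^{-1/2}$. To control the alternating part of $d_n$, put $\tilde v_n=\sqrt{\sigma_n}\,v_n$. On the left part, (18) gives

$$\beta(v_n-v_{n+1}/\nu)=\zeta^{-1}(U_{n+1}-z\hat U_{n+1})-(U_n-z\hat U_n)+O(\Delta^2\epsilon_n(1-z)),$$

and the right part is analogous. Square this, multiply by $\zeta/(1-z)$ and integrate. Since $\langle\zeta\beta^2/(1-z)\rangle\ge cK$, the terms $\sigma{\cal Q}$ of a pair dominate $cK(\tilde v_{n+1}-\tilde v_n)^2$, up to errors of the above size. Therefore half of these terms absorbs $2|d_-||\tilde v_{n+1}^2-\tilde v_n^2|$, at the price $CK\Delta^2(\tilde v_n^2+\tilde v_{n+1}^2)$. This is negligible because $K\Delta^2\ll\rho^{-1/2}$.

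Finally, Young's inequality absorbs the term $\eta(A_n+B_n)$ at the total price $C\eta^2\rho^{3/2}\Delta=o(\Delta)$. Summing (19) over pairs gives

$$\sum\sigma_n({\cal Q}_n+\rho^{-1/2}v_n^2)=o(\Delta),\qquad\Theta_n^+\le o(\Delta)\ \text{ on strong bonds}. \tag{20}$$

Hence $\sigma_n{\cal Q}_n=o(\Delta^2)$ on a set of strong bonds that becomes dense in $|x-\rho/2|\le1$. Note that $U-z\hat U=(1-z)\hat U-\beta v$ and $V-z'\hat V=(1-z')V-z'\beta v$. We have $1-z'\ge c\max(\Delta,w_*)$. For any fixed $\varepsilon>0$, we also have $1-z\asymp\beta$ on $\varepsilon\Delta\le w\le\Delta$ once $K$ is large. It follows that

$$\Delta\langle V_n^2/z'\rangle\le C(v_n^2+{\cal Q}_n),\qquad\Delta\langle z\hat U_n^2\rangle\ge c\,v_n^2/\varepsilon-C_\varepsilon{\cal Q}_n .$$

For small $\varepsilon$, the bound on $\Theta_n^+$ forces $\sigma_nv_n^2=o(\Delta^2)$ on our set. Both terms of $\Theta_n^+$ are then $o(\Delta)$. Also $\langle(1-z)\hat U_n^2\rangle\le CKv_n^2+2{\cal Q}_n$. This gives the stated norms.

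*The pairings.* Introduce the Wronskian with the growing solution,

$${\cal W}_n=\mu^{-n}\big[\langle\hat U_n,P_n\rangle-\langle V_n,Q_n+\beta\chi_n\rangle\big].$$

It is $o(1)$ at the left end, by (12). Equations (16) and (18) give

$${\cal W}_n-{\cal W}_{n-1}=\mu^{-n}\big[\chi_ne_n+\eta v_n+O(\Delta\epsilon_n)\big].$$

We sum up to $x=\rho/2+O(1)$. The terms $\eta A_n\mu^{-n}$ give $\eta\rho+o(1)$. The terms with $B_n$ and $\epsilon_n$ give $o(1)$. By (20) and the Cauchy–Schwarz inequality, those with $v_n$ give $O(\eta\rho^{3/4})=o(1)$.

On our set of bonds, the term of ${\cal W}_n$ containing $V_n$ is $o(1)$ by the norm bound. This proves the first formula in (17), and the second follows by reflection. The remaining terms, such as $\beta f_n$ and $A_n(P_n-P)$, are $O(\Delta e^{-\rho}|\beta|)$. They can be included in $U$ and $V$, since $\|\beta\|\le C$ and $\int_{\mathbb R}dw/D\le CK$. This proves E.

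**F.** *Every wall separation $\rho$ satisfies $\eta\rho\to2/\pi$.*

Take two strong bonds $n,n'$ of one domain, and join $\dots,t_{n-1}$ to $t_{n'},\dots$. This deletes a block if $n'>n$ and duplicates one if $n'<n$. By (2), (6) and (13), the cost is

$${\cal C}=-\frac1{2\pi}\int_\Gamma\log\frac{1+4L_n\hat R_{n'}/w^2}{1+4L_{n'}\hat R_{n'}/w^2}\,dw-\sum_{j=n}^{n'-1}c_j-(n'-n)(g_0-g).$$

For $n'<n$ the sum means $-\sum_{j=n'}^{n-1}$. Here $c_j$ is the cost of changing $\tau_j$ to $t_j$ in the chain $\dots,t_{j-1},\tau_j,\tau_{j+1},\dots$:

$$c_j=W(t_j)-W(\tau_j)-\frac1{2\pi}\int_\Gamma\log\Big[\big(1+p_j^0(t_j^2/\tau_j^2-1)\big)\big(1+4L_jX_j/w^2\big)\Big]dw .$$

Expand this expression and use (14) and (7). With errors $O(\Delta^2\psi_j^3)$,

$$c_j=\tfrac12(d_j-\langle\beta^2\rangle)f_j^2-f_j\langle\beta,L_j\rangle=\tfrac12f_j\langle\beta,R_j-L_j\rangle=\tfrac12\langle L_{j+1},\hat R_{j+1}\rangle-\tfrac12\langle L_j,\hat R_j\rangle .$$

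The sum telescopes. If both bonds are at distance $\rho/2+O(1)$ from the nearest wall, then

$${\cal C}=\tfrac12\langle L_n,\hat R_n\rangle+\tfrac12\langle L_{n'},\hat R_{n'}\rangle-\langle L_n,\hat R_{n'}\rangle-(n'-n)(g_0-g)+o(\Delta e^{-2\rho}). \tag{21}$$

On the scaled contour, the integrals of $\omega^{-2}$, $\omega^{-2}\kappa^{-1}$ and $\omega^{-2}\kappa^{-2}$ are $0$, $-2$ and $-\pi$. Therefore

$$\Delta\langle P,P\rangle\to-\frac12-\frac2\pi,\qquad\Delta\langle Q,Q\rangle\to-\frac12+\frac2\pi,\qquad\Delta\langle P,Q\rangle\to\frac12 .$$

By E, the only effect of $U$ and $V$ in (21) is to add $2\eta\rho$ to the first of these numbers.

In case (I), choose $n$ and $n'$ near $x=(\rho-s)/2$ and $x=(\rho+s)/2$. The term with $g_0-g$ is negligible, since $\rho=O(1/(K\Delta^2))$. We obtain

$$0\le\frac{\cal C}{\Delta e^{-2\rho}}=2(\cosh2s-1)+\frac4\pi\sinh2s-2\eta\rho\,(e^{2s}-1)+o(1).$$

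This holds for every small fixed $s$ of either sign, so $\eta\rho\to2/\pi$.

Apply this first to the smallest separation, with $\rho_0=\rho$, if that separation is at most $4/\eta$. In either case all separations exceed $0.6/\eta$. We may then take $\rho_0=0.6/\eta$, and case (I) covers every separation up to $4/\eta$.

If a domain is longer, apply case (II) at both of its ends with $\rho=1/\eta$. Choose $n$ and $n'$ at distance $\rho/2+o(1)$ from the two walls. Then (21) gives

$$\frac{\cal C}{\Delta e^{-2\rho}}\le1+\frac2\pi-2+o(1)<0,$$

which is impossible. This proves F.

In lattice units the separation is $2\rho/\vartheta\sim8/(\pi K\Delta^3)=1/(4\pi\alpha\delta^3)$. This is **iii)**.

It remains to find the magnetization. Let $\Pi$ be the spectral projection of $T$ on $[-h,h]$. Where $g$ is differentiable, (2) and concavity show that $m$ is half the mean of $\Pi_{nn}$ in a limit of finite minimizers. We have $\Pi_{nn}=(2\pi i)^{-1}\oint_{|w|=\Delta/10}G_{nn}\,dw$.

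By D, $\Pi_{nn}\le C\Delta\psi_n$ away from the walls. Near a wall, $S_2$ has residue $(1-\phi^2)/2$ at $\omega=0$, and the integral of this residue over $x$ is 1. So each wall carries magnetization $1/2+o(1)$. Letting $\Omega\downarrow\Omega_c$ in iii) proves **iv)**. ∎

In conclusion, the dimerized phase of a stiff chain ends in a first order transition even when the distortion is unrestricted. The new phase is a very dilute soliton lattice. The mechanism can be read from step F: walls behave as if they interacted with energy $\Delta e^{-2\rho}(4/\pi-2\eta\rho)$. The lattice correction is tiny, but it overcomes the continuum repulsion at large distance.

A pressure term proportional to $\sum\delta_n$ only rescales the parameters, so the transition is also first order at fixed pressure. At fixed chain length the jump may spread over an interval of coexistence, which we have not analysed. Our proof gives no numerical threshold for $\alpha$. The order of the transition at moderate stiffness, including the value $\alpha=0.5$ used in Ref. 2, remains open.
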